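# The optimal lower bound for the canonical dimension of compactly induced representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gielen bounded the canonical dimension of a compactly induced representation of a split $p$-adic group from below, over any coefficient field, by a constant depending only on the root system. We determine the best possible constant in every type and rank. Our bound also holds for all cuspidal and all tempered representations. To prove optimality we show that, for classical groups and large $p$, every distinguished nilpotent orbit occurs in the wavefront set of a cuspidal representation over $\overline{\mathbb F}_2$.

## 1. Introduction

Let $F/\mathbb Q_p$ be finite, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=(\varpi)$ and residue field $\mathbb F_q$. Let $G$ be a split, simply connected, almost simple $F$-group with root system $\Phi$ and Lie algebra $\mathfrak g$. We identify $G$ with $G(F)$. For a smooth representation $\pi$ over a field $k$, put
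$$\operatorname{cdim}\pi=\limsup_{n\to\infty}\tfrac1n\log_q\dim\pi^{G_{x,n}},$$
where $G_{x,n}$ is any Moy–Prasad filtration. This is $\infty$ if $\pi$ is not admissible.

A representation is *cuspidal* if its proper Jacquet modules vanish. A rational nilpotent element, or its orbit, is *distinguished* if no noncentral split torus centralizes it. This depends on the ground field.

### Previous results

Gielen's main theorem [Gi] gives the bounds in the first row of the table below, for all compactly induced representations and all $k$. In the classical types they are asymptotic to $|\Phi^+|/2$.

The strongest related results that I know concern the wavefront set $\mathrm{WF}(\pi)$. Its orbits are distinguished for tempered complex representations of classical groups (Mœglin [M]). They are also distinguished for complex cuspidal representations of all groups (Gomez–Gourevitch–Sahi [GGS, Theorem B], with [MW, Va]). These theorems give an implicit lower bound, but do not evaluate it or show that it is attained. Tsai [T1, T2] extended the local character expansion and the Mœglin–Waldspurger theory to coefficients of characteristic $\ne p$.

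### New results

Define $\delta(\Phi)$ as follows.

| | $A_n$ | $B_n$ | $C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| [Gi] | $\lfloor\frac{(n+1)^2}4\rfloor$ | $\frac{n^2}2$ (5 if $n=3$) | $\frac{n(n+1)}2$ | $\frac{n(n-1)}2$ | 4 | 11 | 16 | 27 | 46 |
| $\delta$ | $\frac{n(n+1)}2$ | $o(2n+1)$ | $n^2-b(n)$ | $o(2n)$ | 5 | 20 | 29 | 50 | 92 |

Here $b(0)=0$ and $b(n)=\binom c2+b(n-c)$, where $c=\lfloor\sqrt{8n+7}\rfloor-2$.

To define $o(N)$, consider integer sequences $0\le m_j\le4$ ($j\ge1$) with $\sum(2j-1)m_j=N$. Let $u$, $w$, $t$ count the $m_j$ that are odd, equal to $2$, and at least $3$, respectively. Exclude the sequences with
$$(w=1,\ u=0)\qquad\text{or}\qquad(w=0,\ u\le2,\ t\text{ odd}).\tag{$*$}$$
With $\nu_j=\sum_{i\ge j}m_i$, let $o(N)$ be the minimum over the remaining sequences of
$$\tfrac12\Big(\tbinom N2-\tbinom{\nu_1}2-\sum_{j\ge2}\nu_j^2\Big).$$

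In types $B$, $C$, $D$ we will see that
$$\delta(\Phi)=|\Phi^+|-\tfrac{2\sqrt2}{3}n^{3/2}+O(n).$$
The first values are:

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $B_n$ | 7 | 11 | 18 | 24 | 34 | 49 |
| $C_n$ | 6 | 10 | 19 | 26 | 38 | 48 |
| $D_n$ | | 9 | 17 | 21 | 33 | 38 |

Throughout, "$p$ large" means larger than a constant depending only on $\Phi$.

**Theorem A.**

1. For every $p$, every field $k$, every compact open $K\subset G$ and every nonzero smooth $k$-representation $\sigma$ of $K$,
$$\operatorname{cdim}\operatorname{cInd}_K^G\sigma\ge\delta(\Phi).$$
The same bound holds for irreducible cuspidal representations over algebraically closed fields of characteristic $\neq p$, and for irreducible tempered complex representations.
2. For every $\Phi$ and $p$ large, equality holds for some irreducible compactly induced representation over $\overline{\mathbb F}_2$. Hence $\delta(\Phi)$ is the optimal constant in Gielen's theorem.
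3. For $p$ large, equality is attained over every algebraically closed field of characteristic $\ne p$ in types $A_n$, $G_2$, $F_4$, $E_6$, $E_8$, $C_{2t(t+1)}$ and, for even $t$, $B_{2t^2+t}$ and $D_{2t^2}$.

**Theorem B.** Let $G$ be any connected semisimple $F$-group. Let $\pi$ be irreducible, and either cuspidal over an algebraically closed field of characteristic $\neq p$, or complex and tempered. Then every orbit in $\mathrm{WF}(\pi)$ is distinguished.

**Theorem C.** Let $G$ be split, simply connected and of classical type, with $p$ large. A nilpotent orbit lies in the wavefront set of some irreducible cuspidal $\overline{\mathbb F}_2$-representation if and only if it is distinguished.

For complex cuspidal representations, Theorem A(1) is [GGS] combined with the computation in §3. In type $A$ it reflects the familiar genericity of cuspidal representations. To my knowledge, the determination of the optimal constant, Theorem C, and the tempered case of Theorem B beyond classical groups are new.

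I do not claim equality for small $p$. If one allows only complex coefficients, I do not determine the minimum in type $E_7$ or in general classical rank.

## 2. Proof of Theorem B

Let $k$ be algebraically closed of characteristic $\ne p$, and let $\pi$ be irreducible, hence admissible [Vi, II.2.8]. Fix $\psi:F\to k^\times$ trivial on $\mathfrak p$ but not on $\mathfrak o$. Let $\kappa$ be the Killing form. For a lattice $\Lambda\subset\mathfrak g$, put $\Lambda^\perp=\{Z:\kappa(Z,\Lambda)\subset\mathfrak p\}$.

The local character expansion ([HC]; [T1, Corollary 5 and Appendix A]) attaches a number $c_{\mathcal O}$ to each nilpotent $G$-orbit. We use the following consequence. Suppose $\Lambda$ is sufficiently small, $\exp\Lambda$ is a group, and $\exp X\mapsto\psi(\kappa(Z,X))$ is a character of it. Then this character occurs in $\pi$ with multiplicity
$$\sum_{\mathcal O}c_{\mathcal O}\,\mu_{\mathcal O}(Z+\Lambda^\perp),\tag{1}$$
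where $\mu_{\mathcal O}$ is the invariant measure on $\mathcal O$.

The set $\mathrm{WF}(\pi)$ consists of the orbits with $c_{\mathcal O}\neq0$ that are maximal in the closure order. By [T1, Corollary 10],
$$\operatorname{cdim}\pi=\max\{\tfrac12\dim\mathcal O:\mathcal O\in\mathrm{WF}(\pi)\}.\tag{2}$$

The proof below is a variant of the method of [MW]. Let $Y\in\mathcal O\in\mathrm{WF}(\pi)$, and suppose that a nontrivial $F$-cocharacter $\lambda$ fixes $Y$. We show that $\pi$ is neither cuspidal nor tempered.

Write $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$ according to the signs of the $\lambda$-weights. Put $a=\lambda(\varpi^{-1})$ and $N=\exp\mathfrak g_+$. The alternating form $\beta(X,X')=\kappa(Y,[X,X'])$ pairs opposite weights. Its radical is the centralizer $\mathfrak z$ of $Y$. Put $\mathfrak z_\pm=\mathfrak z\cap\mathfrak g_\pm$.

**Step 1: a Heisenberg relation.** Only finitely many lattices occur below, and they do not depend on $n$. Fix a lattice $\Lambda$ containing them, and a lattice $\Lambda_1\supset\frac12[\Lambda,\Lambda]$. Then take $n$ sufficiently large. For $X\in\Lambda$ put
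$$\rho(X)=\psi(-\varpi^{-n}\kappa(Y,X))\,\pi(\exp\varpi^nX).$$
Let $\mathcal H$ be the space of $v\in\pi$ with $\pi(\exp\varpi^{2n}X)v=\psi(\kappa(Y,X))v$ for all $X\in\Lambda_1$. It is stable under $\rho(\Lambda)$. The Campbell–Hausdorff formula gives
$$\exp(\varpi^nX)\exp(\varpi^nX')=\exp(\varpi^n(X+X'))\exp\big(\tfrac12\varpi^{2n}[X,X']+O(\varpi^{3n})\big).$$
Hence on $\mathcal H$,
$$\rho(X)\rho(X')=\psi(\tfrac12\beta(X,X'))\,\rho(X+X').\tag{3}$$

**Step 2.** *Let $\Lambda'$ be a lattice with $\beta(\Lambda',\Lambda')\subset2\mathfrak p$. The space $E(\Lambda')$ of vectors fixed by $\rho(\Lambda')$ is a nonzero subspace of $\mathcal H$, and $\rho(\mathfrak z\cap\Lambda)$ acts trivially on it.*

The inclusion in $\mathcal H$ holds because $\varpi^n\Lambda_1\subset\Lambda'$. Nilpotent orbits are stable under multiplication by squares. Moreover, $Y+\varpi^n\Lambda'^\perp$ meets only nilpotent orbits whose closure contains $Y$. So (1) and the maximality of $\mathcal O$ give
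$$\dim E(\Lambda')=c_{\mathcal O}\,\mu_{\mathcal O}\big(\varpi^{-2n}(Y+\varpi^n\Lambda'^\perp)\big)\ne0.$$

The orbit $\mathcal O$ is a submanifold whose tangent space at $Y$ is the $\kappa$-orthogonal of $\mathfrak z$. Thus, if $Y+Z\in\mathcal O$ and $Z\in\varpi^n\Lambda'^\perp$, then $\kappa(Z,\mathfrak z\cap\Lambda)=O(\varpi^{2n})$. Replacing $\Lambda'$ by $\Lambda'+(\mathfrak z\cap\Lambda)$ therefore leaves $\mathcal O\cap(Y+\varpi^n\Lambda'^\perp)$ unchanged. So it leaves $E(\Lambda')$ unchanged.

**Step 3: a finite-dimensional space.** Choose $\lambda$-graded lattices $L_\pm\subset\mathfrak g_\pm$ whose images in $\mathfrak g_\pm/\mathfrak z_\pm$ are each other's annihilators under $\psi\circ\beta$. Choose a lattice $L_0\subset\mathfrak g_0$ and $m\ge0$ so that Step 2 applies to $\Lambda'=\varpi^mL_-\oplus L_0\oplus\varpi^mL_+$.

Let $\mathcal W\subset\mathcal H$ be the space fixed by $\rho(L_-)$, $\rho(L_0)$ and $\rho(L_+)$. By (3), $\mathcal W\subset E(\Lambda')$.

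We claim that $\mathcal W\neq0$. By (3), $\rho$ defines commuting actions of $L_+$ and $L_-$ on $E(\Lambda')$. Take a common eigenvector $v$. Its characters are trivial on $\varpi^mL_\pm$ and on $L_\pm\cap\mathfrak z$. They therefore have the form $\psi(\beta(\cdot,Z_\mp))$ with $Z_\mp\in\varpi^{-m}L_\mp$. Then $0\ne\rho(-Z_+-Z_-)v\in\mathcal W$.

**Step 4: iteration.** For $j\ge0$, let $e_j$ be averaging over the group $\exp(\varpi^n\operatorname{Ad}(a^j)L_+)$. These groups increase and exhaust $N$.

For $v\in\mathcal W$, the vector $e_1v$ is the average of $\rho(X)v$ over $X\in\operatorname{Ad}(a)L_+$. By (3), it is fixed by $\rho(L_0)$ and by $\rho(\operatorname{Ad}(a)L_\pm)$. So $e_1v\in\pi(a)\mathcal W$.

Now average $e_1v$ over $\rho(L_-)$. The terms with $X\notin L_++\mathfrak z_+$ vanish, and the others equal $v$ by Step 2. The result is $D^{-1}v$, where
$$D=|\det(\operatorname{Ad}a\mid\mathfrak g_+/\mathfrak z_+)|$$
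and $|\varpi|=q^{-1}$. Thus $T=\pi(a)^{-1}e_1$ is an automorphism of $\mathcal W$.

Since $T^j=\pi(a)^{-j}e_j$, every $e_j$ is injective on $\mathcal W$. So $\mathcal W$ injects into the Jacquet module $\pi_N$, and $\pi$ is not cuspidal.

Suppose $\pi$ is tempered, hence unitary. Then $\|Tv\|^2=\langle e_1v,v\rangle=D^{-1}\|v\|^2$. For a unit eigenvector $v$ of $T$,
$$|\langle\pi(a)^{-j}v,v\rangle|=|\langle e_0\pi(a)^{-j}v,v\rangle|=|\langle T^jv,v\rangle|=D^{-j/2}.$$
Temperedness bounds the left side by $O(j^r\Delta^{-j/2})$ for some $r$, where $\Delta=|\det(\operatorname{Ad}a\mid\mathfrak g_+)|$ [W, II.1, III.2]. But $\operatorname{ad}Y$ acts nilpotently on $\mathfrak g_+\neq0$. So $\mathfrak z_+\neq0$ and $D<\Delta$, a contradiction. ∎

**Lemma 2.1.** Let $k$ be algebraically closed and let $\sigma\ne0$ be a finite-dimensional smooth representation of $K$. If $\pi=\operatorname{cInd}_K^G\sigma$ is admissible, then $\operatorname{char}k\neq p$ and $\pi$ has an irreducible cuspidal quotient.

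*Proof.* Let $\lambda$ be any nontrivial $F$-cocharacter, with $a$ and $N$ as above. Choose a compact open $J\subset\ker\sigma$ with an Iwahori decomposition $J^-J^0J^+$ relative to $\lambda$ such that $aJ^-a^{-1}\subset J^-$. Then $K\cap a^jJa^{-j}\subset J(K\cap N)$ for all $j\ge0$.

By Mackey's formula, each of the infinitely many double cosets $Ka^jJ$ contributes at least $\dim\sigma^{K\cap N}$ to $\dim\pi^J$. So $\sigma^{K\cap N}=0$. As $K\cap N$ is pro-$p$, this forces $\operatorname{char}k\ne p$.

The same vanishing holds for all conjugates of $N$, so $\pi_N=0$. Finally, $\pi$ is finitely generated, so it has an irreducible quotient. ∎

## 3. The smallest distinguished orbits

From now on $G$ is again split, simply connected and almost simple.

**Proposition 3.1.** For every $p$, each distinguished orbit has dimension at least $2\delta(\Phi)$. In the classical types, equality holds for some distinguished orbit.

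This implies Theorem A(1). The cuspidal and tempered cases follow from Theorem B and (2). In the compactly induced case, extend scalars and replace $\sigma$ by a finite-dimensional subrepresentation. If the induced representation is not admissible, there is nothing to prove. Otherwise apply Lemma 2.1 and the exactness of invariants under pro-$p$ groups.

To prove the proposition, complete $Y$ to an $\mathfrak{sl}_2$-triple over $F$ with semisimple element $h$. Let $C$ be the connected centralizer of the triple. Then $Y$ is distinguished exactly when $C$ is anisotropic.

### Classical types

In type $A$ the group $C$ is split, so only regular orbits are distinguished.

In a symplectic or orthogonal space, the Jordan blocks of each size have a multiplicity space with a nondegenerate form. The group $C$ is the identity component of the product of their isometry groups. Anisotropic quadratic forms over $F$ exist exactly in dimensions $\le4$.

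**Type $C_n$.** The distinguished orbits have only even parts $2j$, with arbitrary multiplicities $m_j\le4$. Put $\nu_j=\sum_{i\ge j}m_i$. Then $\nu$ is a partition of $n$ with all gaps $\nu_j-\nu_{j+1}\le4$, and
$$\tfrac12\dim\mathcal O=n^2-\sum_j\tbinom{\nu_j}2.$$

The least size of such a partition with first part $c$ is
$$s(c)=\sum_{i\ge0}\max(c-4i,0)=\lfloor(c+2)^2/8\rfloor.$$
So $\nu_1\le c(n):=\lfloor\sqrt{8n+7}\rfloor-2$.

Choose each part greedily, by applying $c(\cdot)$ to the remaining size. The gaps are at most $4$, since $s(c)-c=s(c-4)$ for $c\ge4$. The function $n-c(n)$ is nondecreasing, so the greedy partition minimizes every tail sum. It therefore dominates all the others, and by convexity it maximizes $\sum\binom{\nu_j}2$. The maximum is $b(n)$.

The function $b$ is nondecreasing and $b(s(c))=c^3/24+O(c^2)$. Hence $b(n)=\frac{2\sqrt2}3n^{3/2}+O(n)$.

**Types $B_n$ and $D_n$.** Let $N=2n+1$ or $2n$. A distinguished orbit has only odd parts $2j-1$, with anisotropic multiplicity forms of dimensions $m_j$. The only constraint is that the sum of these forms be split, that is, have anisotropic kernel of dimension $\le1$. Half the dimension of the orbit is the expression defining $o(N)$. It remains to show that the constraint can be met exactly outside $(*)$.

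Let $Q$ be the Witt class of the anisotropic form of dimension $4$. It has order $2$. The anisotropic classes of dimension $3$ are the $Q+\langle a\rangle$. Those of dimension $2$ are the even-dimensional classes of nontrivial discriminant, a set stable under adding $Q$. So our sum is $tQ$, plus an arbitrary $u$-dimensional form, plus $w$ anisotropic binary forms.

- If $w\ge2$, choose nontrivial discriminants with trivial product. The binary forms can then be chosen to cancel $tQ$.
- If $w=1$, the binary form absorbs $tQ$. The sum can be made split exactly when $u\ge1$.
- If $w=0$ and $t$ is even, there is no obstruction.
- If $w=0$ and $t$ is odd, we need $Q$ plus a $u$-dimensional form to be split. This is possible exactly when $u\ge3$.

This proves the proposition in these types.

For the asymptotic formula, note that $\nu_1=O(\sqrt n)$ and $\sum\nu_j=n+O(\sqrt n)$. Thus
$$|\Phi^+|-\tfrac12\dim\mathcal O=\sum\tbinom{\nu_j}2+O(n)\le\tfrac{2\sqrt2}3n^{3/2}+O(n).$$
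For the reverse estimate, take the largest even $t$ with $4t^2+4t+4\le N$. Put $m_1=\dots=m_t=4$, and complete the partition with one larger odd part or two distinct ones.

### Exceptional types

Suppose $C$ is anisotropic. By the classification of $p$-adic groups, its derived group is isogenous to a product of groups $\operatorname{Res}_{F'/F}\mathrm{SL}_1(\mathcal D)$, with $\mathcal D$ a central division algebra over $F'$. In particular, all its simple factors have type $A$.

By [Ti], an absolutely irreducible representation of $\mathrm{SL}_1(\mathcal D)$ with central character of order $e$ occurs in any $F'$-rational representation with multiplicity divisible by $e$. It follows that:

> (†) For $\mathrm{SL}_1(\mathcal D)$ of type $A_1,A_2,A_3,A_4,A_5$, a nontrivial $F'$-rational representation has dimension at least $3,8,12,24,35$, respectively.

The group $C$ lies in the split Levi subgroup $M=Z_G(h)$, whose type is given by the zeros of the weighted Dynkin diagram. From the tables in [C, §13.1], the following are all the orbits of dimension $<2\delta(\Phi)$ for which every simple factor of $C$ has type $A$. The last column names the argument that excludes the orbit.

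| $G$ | Orbit | $C$ | $M_{\rm der}$ | |
|---|---|---|---|---|
| $G_2$ | $A_1$, $\tilde A_1$ | $A_1$ | $A_1$ | a |
| $F_4$ | $\tilde A_1$ | $A_3$ | $B_3$ | a |
| | $A_1+\tilde A_1$ | $A_1^2$ | $A_1A_2$ | b |
| | $A_2$ | $A_2$ | $C_3$ | a |
| | $A_2+\tilde A_1$ | $A_1$ | $A_1A_2$ | c |
| | $B_2$ | $A_1^2$ | $C_2$ | b |
| | $\tilde A_2+A_1$, $C_3(a_1)$ | $A_1$ | $A_1^2$ | a |
| $E_6$ | $A_1$ | $A_5$ | $A_5$ | a |
| | $3A_1$ | $A_2A_1$ | $A_2^2A_1$ | a |
| | $A_2$ | $A_2^2$ | $A_5$ | a |
| | $A_2+A_1$ | $A_2T_1$ | $A_3$ | a |
| | $A_2+2A_1$ | $A_1T_1$ | $A_2A_1^2$ | d |
| | $2A_2+A_1$ | $A_1$ | $A_1^3$ | a |
| | $A_3+A_1$ | $A_1T_1$ | $A_1^3$ | a |
| $E_7$ | $A_2$ | $A_5$ | $D_6$ | a |
| | $A_2+A_1$ | $A_3T_1$ | $D_4A_1$ | a |
| | $A_2+2A_1$ | $A_1^3$ | $A_3A_2A_1$ | b |
| | $2A_2+A_1$ | $A_1^2$ | $A_3A_1^2$ | c |
| | $(A_3+A_1)'$ | $A_1^3$ | $A_3A_1^2$ | b |
| | $D_4(a_1)$ | $A_1^3$ | $A_5A_1$ | b |
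| | $A_3+2A_1$, $D_4(a_1)+A_1$ | $A_1^2$ | $A_3A_1$ | b |
| | $A_3+A_2$ | $A_1T_1$ | $A_2A_1^3$ | b |
| $E_8$ | $A_2+A_1$ | $A_5$ | $D_6$ | a |
| | $D_4(a_1)+A_1$ | $A_1^3$ | $A_5A_1$ | b |
| | $A_4$ | $A_4$ | $D_6$ | a |
| | $A_3+A_2+A_1$ | $A_1^2$ | $A_4A_2A_1$ | b |

Over $\bar F$, let $S$ be a maximal torus of $C$, and let $L=Z_G(S)$ be the Bala–Carter Levi subgroup.

**(a)** Pass to simply connected covers. The first listed factor of $C$ acts nontrivially on the natural module of some simple factor of $M$. All these modules are too small for (†).

**(b)** Here $L$ is conjugate into the Levi subgroup $C_3\subset F_4$, $D_6\subset E_7$ or $E_7\subset E_8$ orthogonal to the highest root. So $C$ contains a long root $\mathrm{SL}_2$ of $G$ normalized by $S$. It is a simple factor of $C$, because all factors have type $A_1$. It is also a long root $\mathrm{SL}_2$ in a factor of $M$ of type $A$ or $C_2$. Its nontrivial isotypic part in the natural module of that factor is defined over $F'$ and has dimension $2$. This contradicts (†).

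**(c)** Here $C$ is semisimple, and being anisotropic it has no nontrivial map to the split group $\mathrm{PGL}_2$. So it commutes with an $A_1$ factor of $M$, which then lies in $M\cap L=Z_L(h)$. But $Y$ is regular in $L$, so $Z_L(h)$ is a torus.

**(d)** The centralizer of this triple in the adjoint group is connected. So the groups $C$ for the different rational forms of the orbit are inner twists of each other, and have isomorphic connected centres. For a regular nilpotent element of the standard Levi subgroup, $C$ is split. Hence $T_1$ is always split.

This proves Proposition 3.1 and Theorem A(1). ∎

## 4. Finite classical groups with coefficients of characteristic 2

Assume from now on that $p$ is large. Let $\mathsf H$ be a reductive $\mathbb F_q$-group, with a nondegenerate invariant form $\kappa$ on its Lie algebra $\mathfrak h$. For nilpotent $Y\in\mathfrak h$, grade $\mathfrak h$ by an $\mathfrak{sl}_2$-triple so that $Y$ has degree $2$. Put
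$$U_Y=\exp\mathfrak h_{\le-2},\qquad\chi_Y(\exp A)=\psi(\kappa(A,Y)).$$

A representation *has a $Y$-model* if it contains a $\chi_Y$-eigenvector. It is *bounded by $X$* if every such $Y$ lies in the Zariski closure of the geometric orbit of $X$. These notions and cuspidality involve only $p$-subgroups, so reduction modulo $\ell\neq p$ preserves them.

**Proposition 4.1.** Let $\mathsf H$ be split semisimple with all simple factors of classical type, and let $X\in\mathfrak h$ be distinguished over $\mathbb F_q$. Then $\mathsf H(\mathbb F_q)$ has an irreducible cuspidal $\overline{\mathbb F}_2$-representation that has an $X$-model and is bounded by $X$.

The connection between distinguished classes and cuspidal Brauer characters, and the idea of using characteristic $2$, come from Geck–Hiss–Malle [GHM] and Geck–Malle [GM]. We give an independent construction by theta lifting. In this section $k=\overline{\mathbb F}_2$, so $q=1$ in $k$.

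### 4.1. The Weil representation

Let $V$ and $W$ be $\mathbb F_q$-spaces with nondegenerate forms, one symmetric and one alternating. Write $G(V)$ for the full isometry group, and use $\kappa(A,Y)=\frac12\operatorname{tr}(AY)$. "Isotropic" means totally isotropic. For isotropic $Z$, let $N_Z$ be the unipotent radical of its stabilizer. Call $\tau$ *cuspidal* if $\tau^{N_Z}=0$ for all isotropic $Z\neq0$.

Let $\rho$ be the Heisenberg representation of the symplectic space $V\otimes W$, with
$$\rho(a)\rho(b)=\psi(\tfrac12\langle a,b\rangle)\rho(a+b).$$
Let $\omega=\omega_{V,W}$ be the reduction to $k$ of the Weil representation. It satisfies $\omega(g)\rho(a)\omega(g)^{-1}=\rho(ga)$, and it takes orthogonal sums to tensor products. For isotropic $B\subset V\otimes W$ and $T\in V\otimes W$, put
$$E(B,T)=\{\xi:\rho(b)\xi=\psi(\langle b,T\rangle)\xi\ \text{ for all }b\in B\}=\rho(T)E(B,0)\ne0.$$

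We use two standard facts about the complex Weil representation [Gé, Th].

First, if $g$ preserves $B$ and acts trivially on $B^\perp/B$, it acts on $E(B,0)$ by a sign. Over $k$ it therefore acts trivially, and
$$\omega(g)=\rho(gT)\rho(-T)\quad\text{on }E(B,T).\tag{4}$$
If moreover $gT-T\in B$, this operator is the scalar $\psi(\frac12\langle gT,T\rangle)$.

Second, the fourth power of every character value is a power of $q$. So $\operatorname{tr}\omega(g)=1$ in $k$. Schur's relation $\sum_a\rho(a)S\rho(-a)=\operatorname{tr}S$, applied to $S=\omega(g)^{-1}$, gives
$$\omega(g)=\sum_a\rho(ga)\rho(-a).\tag{5}$$

Identify $T\in V\otimes W$ with the map $t:V\to W$ defined by $\langle v\otimes w,T\rangle=\langle w,tv\rangle$. The Lie algebra $\mathfrak g(V)$ is spanned by the maps $n_{z,v}(u)=\langle z,u\rangle v-\langle u,v\rangle z$. They satisfy
$$n_{z,v}T=v\otimes tz\pm z\otimes tv,\qquad\tfrac12\langle n_{z,v}T,T\rangle=\langle tz,tv\rangle,\qquad\kappa(n_{z,v},Y)=\langle z,Yv\rangle.\tag{6}$$

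For isotropic $Z\subset V$ we have
$$\omega=\bigoplus_{x\in\operatorname{Hom}(Z,W)}\omega_x,$$
where $\omega_x=E(Z\otimes W,T)$ for any $T$ with $t|_Z=x$. For $A\in\operatorname{Lie}N_Z$ we have $A^2T\in Z\otimes W$ and $\langle A^2T,T\rangle=0$. So (4) gives
$$\omega(\exp A)=\psi(-\tfrac12\langle AT,T\rangle)\rho(AT)\quad\text{on }\omega_x.\tag{7}$$
In particular, for $z,z'\in Z$, the element $\exp n_{z,z'}$ acts on $\omega_x$ by $\psi(\langle xz,xz'\rangle)$.

### 4.2. Vanishing of the norm

Put $\mathrm{Nm}=\sum_{g\in G(W)}g$. The next lemma is a characteristic $2$ analogue of the doubling argument of Kudla and Rallis [KR].

**Lemma 4.2.** Suppose $V=V_1\oplus V_2$ has Witt index less than $d=\dim W$. If $\tau\subset\omega_{V_1,W}$ is a cuspidal $G(W)$-submodule, then $\mathrm{Nm}$ kills $\tau\otimes\omega_{V_2,W}$.

*Proof.* Let $W^-$ be $W$ with the negated form. For each $d$-dimensional isotropic subspace $L\subset W\oplus W^-$, put
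$$\Omega_V(L)=\sum_{(a,b)\in V\otimes L}\rho(b)\rho(-a)=\Omega_{V_1}(L)\otimes\Omega_{V_2}(L).$$
If $L$ is the graph of $g\in G(W)$, this is $\omega(g)$ by (5).

Otherwise $Z=L\cap(W\oplus0)$ is nonzero and isotropic. Then $\Omega_{V_1}(L)\rho(z)=\Omega_{V_1}(L)$ for $z\in V_1\otimes Z$. So $\Omega_{V_1}(L)$ factors through the projection onto $E(V_1\otimes Z,0)$. This projection commutes with $N_Z$, which acts trivially on its image. It therefore kills $\tau$.

It now suffices to prove that $\sum_L\Omega_V(L)=0$. Use the coordinates $s=(a+b)/2$ and $x=b-a$. The subspaces $L$ correspond to pairs $(A,\beta)$, where $A\subset W$ is a subspace and $\beta$ is a bilinear form on $A$ with the same symmetry as $V$:
$$L=\{(s,x):x\in A,\ \langle s,\cdot\rangle|_A=\beta(x,\cdot)\}.$$
We have $\rho(b)\rho(-a)=\psi(\frac12\langle s,x\rangle)\rho(x)$. For a basis $(a_i)$ of $A$, this gives
$$\Omega_V(L)=\sum_{x=\sum v_i\otimes a_i}\psi\Big(\tfrac12\sum_{i,j}\langle v_i,v_j\rangle\beta(a_i,a_j)\Big)\rho(x).$$

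Summing over $\beta$ keeps exactly the $x$ whose $v_i$ span an isotropic subspace, each with coefficient $1$. Such an $x$ has rank $r<d$. The number of $A$ with $x\in V\otimes A$ is
$$\sum_i\binom{d-r}{i}_q\equiv2^{d-r}\equiv0\pmod2.$$
So the total sum vanishes. ∎

### 4.3. Models in the Weil representation

For nilpotent $Y\in\mathfrak g(V)$, let $V_Y=V/\ker Y$ with the form $\langle v,Yv'\rangle$. This form is nondegenerate and of the opposite type. The operator $\bar Y\in\mathfrak g(V_Y)$ induced by $Y$ satisfies $\operatorname{rk}\bar Y^j=\operatorname{rk}Y^{j+1}$. Each Jordan block is shortened by one, and the multiplicity forms of the surviving blocks are unchanged up to scalars.

The next lemma is a finite-field version of a theorem of Gomez and Zhu [GZ]. Let $e_Y$ be the projector onto the $\chi_Y$-eigenspace.

**Lemma 4.3.** We have $e_Y\omega\neq0$ if and only if $V_Y$ embeds isometrically in $W$. In that case let $Y'\in\mathfrak g(W)$ be $\bar Y$ extended by zero on $V_Y^\perp$. Then
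$$e_Y\omega\cong\operatorname{Ind}_S^{G(W)}E$$
for a subgroup $S\supset U_{Y'}$ and an $S$-module $E\ne0$ on which $U_{Y'}$ acts by $\chi_{Y'}^{-1}$. If $W=V_Y$ and the Jordan block sizes of $Y$ all have the same parity, then $S=U_{Y'}$.

*Proof.* Grade $V$ by the triple of $Y$, and decompose $\omega=\bigoplus\omega_x$ using $Z=V_{<0}$. Suppose $e_Y\omega_x\ne0$. Comparing the scalars by which $\exp n_{z,z'}$ acts gives
$$\langle xz,xz'\rangle=\langle z,Yz'\rangle\qquad(z,z'\in Z).$$

We claim that $x$ is injective. Suppose $xz=0$, where $z\ne0$ has top degree $i\le-1$. Since $Y$ is injective on $V_i$, there is $v\in V_{-2-i}$ with $\psi(\langle z,Yv\rangle)\neq1$. Then $\exp n_{z,v}$ lies in $U_Y$, and $\chi_Y$ is nontrivial on it. But it acts trivially on $\omega_x\subset E(z\otimes W,0)$, a contradiction.

Let $t:V\to V_Y$ be the quotient map, and grade $V_Y$ so that $t$ has degree $1$. This is the grading attached to $\bar Y$. The map $t$ identifies $Z$ with $(V_Y)_{\le0}$, which contains its own orthogonal complement. By Witt's theorem, $x$ extends to an embedding $V_Y\to W$, and all such $x$ are $G(W)$-conjugate.

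Conversely, fix an embedding $V_Y\subset W$ and place its orthogonal complement in degree $0$. Let $T$ correspond to $t$, and put $x_0=t|_Z$. By (6) and its analogue for $W$,
$$\langle AT,T\rangle=\operatorname{tr}(AY),\qquad\langle A'T,T\rangle=-\operatorname{tr}(A'Y')\tag{8}$$
for $A\in\mathfrak g(V)$ and $A'\in\mathfrak g(W)$.

The stabilizer of $x_0$ in $U_Y$ is $U_Y\cap N_Z$. Its Lie algebra is spanned by the $n_{z,z'}$ with $z,z'\in Z$ and the $n_{z,v}$ with $z\in V_{\le-2}$, $v\in V_0$. By (6)–(8), its $\chi_Y$-eigenspace in $\omega_{x_0}$ is $E(B,T)$, where
$$B=Z\otimes W+V_0\otimes W_{<0}.$$
So $e_Y$ maps $E(B,T)$ isomorphically onto $E:=e_Y\omega_{x_0}$. Hence $e_Y\omega=\operatorname{Ind}_S^{G(W)}E$, where $S=\{g:gx_0\in x_0U_Y\}$.

Let $u'\in U_{Y'}$. It preserves $x_0(Z)$. Extend $x_0^{-1}u'x_0\in\mathrm{GL}(Z)$ to $u\in U_Y$, acting trivially on $V_0$ and dually on $V_{>0}$. This shows that $u'\in S$.

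The element $g=(u,u')$ preserves $B$ and acts trivially on $B^\perp/B=V_0\otimes W_0$. The map $u'tu^{-1}-t$ kills $Z$ and sends $V_0$ into $W_{<0}$, so $gT-T\in B$. Since $T$ has degree $1$, only the degree $-2$ part of $g-1$ contributes to $\langle gT,T\rangle$. By (4) and (8), $g$ acts on $E(B,T)$ by $\chi_Y(u)\chi_{Y'}(u')^{-1}$. Therefore $u'$ acts on $E$ by $\chi_{Y'}(u')^{-1}$.

Finally, let $W=V_Y$. Then $S$ preserves $W_{\le i}$ and acts trivially on its graded pieces for $i\le0$, and by duality for all $i$. If all degrees have the same parity, this forces $S\subset U_{Y'}$. ∎

### 4.4. The construction

**Lemma 4.4.** Suppose all multiplicity forms of the nilpotent element $X\in\mathfrak g(V)$ are anisotropic. Then there is a cuspidal $G(V)$-submodule $\tau_X\subset\omega_{V,V_X}$ with an $X$-model. Moreover, if $\tau_X$ has a $Y$-model, then $\operatorname{rk}Y^j\le\operatorname{rk}X^j$ for all $j$.

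*Proof.* We induct on $\dim V$, taking $\tau_X=k$ for $V=0$. Put $W=V_X$ and $X'=\bar X$. By induction we have $\tau'=\tau_{X'}\subset\omega_{V'',W}$, where $V''=V/\ker X^2$ with the form $\langle v,X^2v'\rangle$.

Let $I\subset kG(W)$ be the two-sided ideal spanned by the elements $\sum_gf(g)g$, where $f$ is a matrix coefficient of $\tau'$. Define
$$\tau_X=I\,\omega_{V,W}.$$
For a vector $\xi$, we have $I\xi=0$ exactly when $\mathrm{Nm}$ kills $\tau'\otimes\xi$. Averaging over a $p$-subgroup $U\subset G(W)$ therefore shows:

> (‡) If $U$ acts on $\xi$ by $\chi^{-1}$ and $\tau'$ has no $\chi$-eigenvector, then $I\xi=0$.

*The $X$-model.* The block sizes of $X$ all have the same parity. By Lemma 4.3, $e_X\omega=\operatorname{Ind}_{U_{X'}}^{G(W)}E$. Take $0\neq\xi\in E$ and a $\chi_{X'}$-eigenvector $v\in\tau'$. The component of $\mathrm{Nm}(v\otimes\xi)$ in $\tau'\otimes E$ is $v\otimes\xi\ne0$. So $e_X\tau_X=Ie_X\omega\neq0$.

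*The rank bound.* Suppose $Ie_Y\omega\ne0$. By Lemma 4.3, $\operatorname{rk}Y\le\dim W=\operatorname{rk}X$. By that lemma and (‡), $\tau'$ has a $Y'$-model. So for $j\ge1$,
$$\operatorname{rk}Y^{j+1}=\operatorname{rk}Y'^j\le\operatorname{rk}X'^j=\operatorname{rk}X^{j+1}.$$

*Cuspidality.* Let $Z\ne0$ be isotropic. Write $V=(Z\oplus Z^*)\oplus V^\circ$, where $Z^*$ is isotropic and dual to $Z$, and $V^\circ$ is the orthogonal complement. We have $\tau_X^{N_Z}=\sum_xI\omega_x^{N_Z}$. We show that each term vanishes.

Let $x=0$. Then $\omega_0\cong\omega_{V^\circ,W}$ as a $G(W)$-module. The subspace
$$\Delta=\{(Xv,\bar v):v\in V\}\subset V\oplus V''$$
is isotropic of dimension $\dim W$. The inclusion $\ker X\oplus0\subset\Delta^\perp$ and a dimension count give
$$\Delta^\perp/\Delta\cong\ker X/(\ker X\cap\operatorname{im}X).$$
This is the multiplicity space of the blocks of size one, which is anisotropic. So $V\oplus V''$ has Witt index exactly $\dim W$, and $V^\circ\oplus V''$ has smaller Witt index. Lemma 4.2 gives $I\omega_0=0$.

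Now let $x\neq0$ with $\omega_x^{N_Z}\ne0$. Then $Z'=x(Z)$ is isotropic. Choose $T\in Z^*\otimes Z'$ with $t|_Z=x$. By (6) and (7),
$$\omega_x^{N_Z}\subset E(B,T),\qquad B=Z\otimes W+V^\circ\otimes Z'.$$
The group $N_{Z'}$ fixes $T$, preserves $B$ and acts trivially on $B^\perp/B$. By (4), it acts trivially on $E(B,T)$. Since $\tau'$ is cuspidal, (‡) gives $I\omega_x^{N_Z}=0$. ∎

*Proof of Proposition 4.1.* It suffices to find, for each adjoint simple factor, a possibly reducible representation with the required properties. One then pulls back their tensor product and takes a composition factor with an $X$-model. Changing the invariant form only rescales $X$ on each factor.

In type $A$, the element $X$ is regular. Take the reduction of any complex cuspidal representation of $\mathrm{PGL}_m(\mathbb F_q)$, which is generic.

In types $B$, $C$, $D$, restrict $\tau_X$ to $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$. The rank inequalities say that it is bounded by $X$. (In type $D$ the parts of $X$ are odd, so its partition determines its geometric orbit.) Take a composition factor with an $X$-model. The centre is a $2$-group, so it acts trivially.

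Now induce from the image of the group to the rational points of the adjoint group. That image is normal and contains all unipotent elements, and the induced representation restricts to a sum of conjugates. So it has all the required properties. ∎

## 5. Sharpness

For a point $y$ of the building, let $\mathsf G_y$ be the reductive quotient. DeBacker [D] attaches a nilpotent $G$-orbit $\mathcal O(y,X)$ to each nilpotent $X\in\operatorname{Lie}\mathsf G_y(\mathbb F_q)$, by lifting an $\mathfrak{sl}_2$-triple. We use three facts, valid for $p$ large.

**(L1)** The geometric orbit of $\mathcal O(y,X)$ is obtained by saturation. One takes the orbit with the same weighted Dynkin diagram as $X$ in the pseudo-Levi subalgebra with the root system of $\mathsf G_y$. This respects closure orders. See [CMO, §2.2].

**(L2)** Every nilpotent orbit is $\mathcal O(y,X)$ for some $y$ and some distinguished $X$ [D, Theorem 5.6.1]. If $y$ is not a vertex, the triple lifts to a proper Levi subalgebra. So for a distinguished orbit, $y$ is a vertex.

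**(L3)** Let $\pi$ be irreducible of depth zero, over an algebraically closed field of characteristic $\ne p$. The multiplicity of $\chi_X$ in $\pi^{G_{y,0+}}$ is
$$\sum_{\mathcal O'\ge\mathcal O(y,X)}a_{\mathcal O'}c_{\mathcal O'},\qquad\text{with all }a_{\mathcal O'}>0.$$

For complex coefficients, (L3) is the method of Barbasch–Moy [BM]. In general, let $Y$ be the lift of $X$. Move $y$ slightly along the cocharacter of the lifted triple, to a point $z$ at which $Y$ has depth $-s<0$. The preimage of $U_X$ in $G_{y,0}$ is then $G_{z,s}$, and $\chi_X$ is the character attached to the coset $Y+\mathfrak g_{z,(-s)+}$. By [T2, Theorem 1], its multiplicity is $\sum c_{\mathcal O'}\mu_{\mathcal O'}(Y+\mathfrak g_{z,(-s)+})$. This coset meets exactly the orbits $\mathcal O'\ge G\cdot Y$ ([D, §5.2]; [T2, §3]).

**Lemma 5.1.** Let $k$ be algebraically closed of characteristic $\neq p$. Let $x$ be a vertex, and let $\sigma$ be an irreducible cuspidal representation of $\mathsf G_x(\mathbb F_q)$ bounded by $X$. Then $\pi=\operatorname{cInd}_{G_{x,0}}^G\sigma$ is irreducible and cuspidal, and
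$$\operatorname{cdim}\pi\le\tfrac12\dim\mathcal O(x,X).$$
If $\sigma$ has an $X$-model, then equality holds and $\mathcal O(x,X)\in\mathrm{WF}(\pi)$.

*Proof.* For $y\ne x$, the image of $G_{x,0}\cap G_{y,0+}$ in $\mathsf G_x(\mathbb F_q)$ contains the unipotent radical of the proper parabolic subgroup defined by the direction from $x$ to $y$. By Mackey's formula, $\pi^{G_{y,0+}}=0$ unless $y\in Gx$, and $\pi^{G_{x,0+}}=\sigma$.

A nonzero subrepresentation of $\pi$ maps onto $\sigma$ by evaluation at $1$. It therefore contains $\pi^{G_{x,0+}}$, which generates $\pi$. So $\pi$ is irreducible, hence admissible, and it is cuspidal by Lemma 2.1.

Let $\mathcal O(y,Y)\in\mathrm{WF}(\pi)$. By (L3), $\pi^{G_{y,0+}}$ has a $Y$-model. After conjugation $y=x$, so $\sigma$ has a $Y$-model. By (L1), $\dim\mathcal O(x,Y)\le\dim\mathcal O(x,X)$. Now (2) gives the inequality.

If $\sigma$ has an $X$-model, (L3) gives $c_{\mathcal O'}\neq0$ for some $\mathcal O'\ge\mathcal O(x,X)$. The dimension bound forces $\mathcal O'=\mathcal O(x,X)$ and shows that this orbit is maximal. ∎

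**Proof of Theorem C.** Necessity is Theorem B. For sufficiency, use (L2) to write the orbit as $\mathcal O(x,X)$, with $x$ a vertex and $X$ distinguished. The group $\mathsf G_x$ is split semisimple with classical factors. Apply Proposition 4.1 and Lemma 5.1. ∎

**Proof of Theorem A(3).** By part (1) and Lemma 5.1, it suffices to find a complex cuspidal $\sigma$ bounded by some $X$ with $\dim\mathcal O(x,X)=2\delta(\Phi)$. Such a $\sigma$ is defined over $\overline{\mathbb Q}$, and in characteristic $\ell$ we take a composition factor of its reduction. In type $A$, any cuspidal $\sigma$ works, with $X$ regular.

Every irreducible complex representation is bounded by its Kawanaka wavefront orbit ([L, Theorem 11.2]; [AA]). For cuspidal unipotent representations of split groups, these orbits are as follows [CMO, §4].

| Group | Orbit |
|---|---|
| $G_2$, $F_4$, $E_6$ | $G_2(a_1)$, $F_4(a_3)$, $D_4(a_1)$ |
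| $C_{t(t+1)}$ | $(2t,2t,\dots,4,4,2,2)$ |
| $B_{t(t+1)}$ | $(2t+1,2t-1,2t-1,\dots,1,1)$ |
| $D_{t^2}$, $t$ even | $(2t-1,2t-1,\dots,1,1)$ |

For $G_2$, $F_4$ and $E_6$, use a hyperspecial vertex. The orbits have dimensions $10$, $40$ and $58$.

For $E_8$, use the vertex of type $E_6+A_2$. Take a cuspidal unipotent representation of the first factor and a cuspidal representation of $\mathrm{PGL}_3(\mathbb F_q)$, pulled back through the adjoint quotient. The saturation is $D_4(a_1)+A_2$, of dimension $184$.

For the classical families, use the vertices of types $C_{t(t+1)}+C_{t(t+1)}$, $D_{t^2}+B_{t(t+1)}$ and $D_{t^2}+D_{t^2}$. Saturation is the union of partitions. In the notation of §3, it gives $\nu^\circ_j=\max(c-4(j-1),0)$, with $c=4t$ or $4t+1$.

Let $\nu$ belong to any other distinguished orbit. Then $\nu_j-\nu_j^\circ$ is nondecreasing while $\nu^\circ_j>0$, and nonnegative afterwards. So the transposed Jordan partition for $\nu^\circ$ dominates the one for $\nu$. Our orbit therefore has the least dimension, which is $2\delta(\Phi)$ by Proposition 3.1. ∎

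**Proof of Theorem A(2).** In the classical types, apply the construction in Theorem C to a distinguished orbit of dimension $2\delta(\Phi)$. One exists by Proposition 3.1. The types $G_2$, $F_4$, $E_6$ and $E_8$ are covered by part (3).

For $E_7$, take a vertex of type $D_6+A_1$. Let $X$ be regular in $A_1$ and have partition $(5,3,3,1)$ in $D_6$. Give the part $3$ an anisotropic binary multiplicity form, and choose the two one-dimensional forms so that the total space is split. Then $X$ is distinguished over $\mathbb F_q$.

Geometrically, $(5,3,3,1)$ is regular in the Levi subalgebra $D_3+A_2$ of $D_6$. So the saturation of $X$ is $A_3+A_2+A_1$, of dimension $100$. Proposition 4.1 and Lemma 5.1 give an irreducible compactly induced representation of canonical dimension $50$. ∎
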